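# The Fisher information of the empirical distribution at almost every sample size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how much Fisher information survives when a stationary process is reduced to a histogram. The standard formula replaces the law of the histogram by a Gaussian, which ignores any information stored in the fine digits of the counts. We prove that the formula gives the exact information rate for all sample sizes outside a set of logarithmic density zero. This holds under a central limit theorem conditioned on the past, with no Markov, mixing or local limit assumption. There are no exceptions if the Gaussian approximation has Wasserstein error $O((\log N)^{-a})$ with $a>1/2$. The exponent is sharp. At $a=1/2$ we construct an ergodic process for which the formula gives zero, while along a subsequence the histogram retains asymptotically all of the information.

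## I. Introduction

Suppose that an experiment produces correlated outcomes $X_1,\dots,X_N$, whose law depends on a parameter $\theta$, and that only the empirical distribution (ED) $q_x=N^{-1}\sum_i\delta_{X_i,x}$ is stored. The attainable precision is then limited by the Fisher information $F_N^{\rm(emp)}$ of $\boldsymbol q$, which is at most the information $F_N^{\rm(all)}$ of the full record.

For a general stationary process, Smiga, Radaelli, Binder and Landi [1] obtained

$$F_N^{\rm(emp)}\simeq N(\partial_\theta\boldsymbol p)^{\rm T}\big(\mathbb P+\Psi\mathbb P+\mathbb P\Psi^{\rm T}\big)^{-1}(\partial_\theta\boldsymbol p).\tag{1}$$

Here $\boldsymbol p$ is the single-outcome distribution, $\mathbb P={\rm diag}\,\boldsymbol p$, and
$$\Psi_{xy}=\sum_{k=1}^{N-1}(1-k/N)\,[P(X_k=x|X_0=y)-p_x].$$
Their derivation assumes that $\boldsymbol q$ is approximately Gaussian and evaluates the Fisher information of that Gaussian. The same step is used for sample means [2] and for sequential quantum measurements [3,4].

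A central limit theorem (CLT) does not justify this step. It describes the counts at resolution $\sqrt N$, whereas an estimator may use their exact values. The classical way to control exact values is a local limit theorem, as in the work of Clarke and Ghosh on independent data [5]. Le Cam and Yang [6] give general results on inference after a loss of information. For dependent data, Johnson [7] proved convergence of the location Fisher information, but only for sums smoothed by Gaussian noise.

Here we determine when Eq. (1) is true for the exact, unsmoothed histogram of a process with unrestricted memory.

### A. Summary of the main results

Table I lists the results. Assumption (G) is a CLT for the counts and the score, conditioned on the past. Assumption (B) concerns directions of zero variance, and $w_N$ is the error in the CLT for the counts. All three are defined in Sec. II.

**Table I.** Validity of Eq. (1) up to an error $o(N)$.

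| Assumptions | Conclusion | Result |
|---|---|---|
| (G), (B) | Holds on a set of $N$ of logarithmic density one | Theorem 1 |
| (G), (B), $\sum_N w_N^2/N<\infty$ | Holds for all $N$ | Theorem 2 |
| (G), (B), ergodicity, $w_N=O((\log N)^{-1/2})$ | Can fail on a set of upper natural density one | Theorem 3 |

The proofs rest on an entropy budget. Counts with $r$ fluctuating directions have entropy at most $\frac r2\log N+O(1)$, and their Gaussian fluctuations already force growth at this rate. Any information beyond Eq. (1) requires faster growth, which cannot persist over many scales.

Entropy increments of partial sums are a classical tool for studying tail events [8,9]. Selecting good scales from a bounded entropy budget is also the idea behind Tao's entropy decrement argument [10]. Our contribution is the inequality that converts this budget into a bound on Fisher information, and the sharp threshold that follows from it.

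Section II gives the setting and Sec. III proves Theorems 1 and 2. Section IV treats related statistics, and Sec. V contains the examples.

## II. Fisher information of stationary processes

Let $(X_i)_{i\in\mathbb Z}$ be stationary for every $\theta$ in an open interval, with a finite alphabet of size $d$. Word probabilities are assumed differentiable at the true value of $\theta$, where all expectations are taken. We write $\|Y\|=({\rm E}|Y|^2)^{1/2}$, and $\mathcal F_m$ denotes the history $(X_i)_{i\le m}$. Constants $C$ may change from line to line.

Let $T_N=N\boldsymbol q$ be the vector of counts and $S_N=\partial_\theta\log P_\theta(X_1,\dots,X_N)$ the score. The score of a statistic is the conditional expectation of $S_N$ given that statistic. Hence

$$F_N^{\rm(all)}=\|S_N\|^2,\qquad F_N^{\rm(emp)}=\|{\rm E}[S_N|T_N]\|^2,\qquad \|S_N-S_m\|^2=F_N^{\rm(all)}-F_m^{\rm(all)}\tag{2}$$

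for $m\le N$. We also have ${\rm E}[S_NT_N]=N\partial_\theta\boldsymbol p$.

Put $\Sigma_N={\rm Cov}(T_N)/N$. The projection of $S_N$ onto linear functions of $T_N-N\boldsymbol p$ has squared norm

$$F_N^{\rm(lin)}=N(\partial_\theta\boldsymbol p)^{\rm T}\Sigma_N^+(\partial_\theta\boldsymbol p),\tag{3}$$

where $+$ denotes the Moore–Penrose inverse. This equals the right side of Eq. (1) whenever the inverse there exists [1, Apps. B and C]. Thus $F_N^{\rm(lin)}\le F_N^{\rm(emp)}$ always, and the issue is the opposite inequality.

For a random vector $Y$ and a covariance matrix $\Gamma$, define
$$\mathcal D(Y;\Gamma)=\inf\|Y-G\|.$$
The infimum is over Gaussian vectors $G\sim\mathcal N(0,\Gamma)$ that are independent of $\mathcal F_0$, on an enlarged probability space. This is the root mean square Wasserstein distance between $\mathcal N(0,\Gamma)$ and the law of $Y$ given the past, as studied in Ref. [11]. It tends to zero exactly when the conditional laws converge weakly in probability and the second moments converge.

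We make two assumptions.

**(G)** For some $\Gamma$, we have $\mathcal D\big((T_N-N\boldsymbol p,\,S_N)/\sqrt N;\Gamma\big)\to0$.

In particular, $\Sigma_N\to\Sigma$ and $F_N^{\rm(all)}/N\to f$ for some $\Sigma$ and $f$.

**(B)** If $\Sigma\boldsymbol J=0$, then ${\rm Var}(\boldsymbol J^{\rm T}T_N)$ is bounded in $N$.

Assumption (B) is automatic when $\Sigma$ has the maximal rank $d-1$. Finally, we set
$$w_N=\mathcal D\big((T_N-N\boldsymbol p)/\sqrt N;\Sigma\big).$$
This quantity does not involve the score, and it tends to zero under (G).

## III. Fisher information of the empirical distribution

Let $r={\rm rank}\,\Sigma$. Choose an $r\times d$ matrix $\Lambda$ with $\Lambda\Sigma\Lambda^{\rm T}=I$ and $\Lambda^{\rm T}\Lambda=\Sigma^+$, and define

$$Z_N=\Lambda(T_N-N\boldsymbol p),\qquad V_N={\rm Cov}(Z_N),\qquad \beta=\Lambda\,\partial_\theta\boldsymbol p,\qquad R_N=S_N-\beta^{\rm T}Z_N .$$

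Under (G), $V_N/N\to I$. The limiting covariance of $(Z_N,R_N)/\sqrt N$ is ${\rm diag}(I,v)$, with $v=f-|\beta|^2\ge0$.

The quantity to control is
$$\Delta_N=\frac1N\big\|{\rm E}[R_N|T_N]\big\|^2 .$$
Indeed, ${\rm E}[S_N|T_N]=\beta^{\rm T}Z_N+{\rm E}[R_N|T_N]$, so Pythagoras' theorem gives

$$0\le F_N^{\rm(emp)}-F_N^{\rm(lin)}\le N\Delta_N .\tag{4}$$

Along any sequence on which $\Delta_N\to0$, it follows that

$$\lim\frac{F_N^{\rm(emp)}}N=\lim\frac{F_N^{\rm(lin)}}N=|\beta|^2=(\partial_\theta\boldsymbol p)^{\rm T}\Sigma^+(\partial_\theta\boldsymbol p).\tag{5}$$

### A. The entropy budget

Consider the Shannon entropy of the counts given the past,
$$h_N=H(T_N|\mathcal F_0),\qquad g_N=h_N-\tfrac r2\log N .$$
Add to $T_N$ an independent vector that is uniform on the unit cube. The differential entropy of the sum equals $H(T_N)$, so the Gaussian maximum-entropy bound [12] gives
$$h_N\le H(T_N)\le\tfrac12\log\det\big[2\pi e\,({\rm Cov}(T_N)+I/12)\big].$$
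In an eigenbasis of $\Sigma$, the matrix on the right has $r$ diagonal entries of order $N$. The other diagonal entries are bounded, by (B). Hadamard's inequality then yields

$$-\tfrac r2\log N\le g_N\le C .\tag{6}$$

Now split $N=m+n$. Call a standard Gaussian vector $G$ *admissible* if it is independent of $\mathcal F_0$ and is conditionally independent of the process given $\mathcal F_m$. Any Gaussian coupled to the first $m$ outcomes as in the definition of $\mathcal D$ can be made admissible, by redrawing it from its conditional law given $\mathcal F_m$.

**Lemma 1.** *If $G$ is admissible and $\hat G$ is a function of $T_N$, then*

$$h_N-h_n\ge-\tfrac12\log\det{\rm E}\big[(G-\hat G)(G-\hat G)^{\rm T}\big].\tag{7}$$

*Proof.* By stationarity, $H(T_N|\mathcal F_m,G)=H(T_N-T_m|\mathcal F_m)=h_n$. Since $G$ is independent of $\mathcal F_0$, the mutual information satisfies
$$I(G;T_N)\le I(G;T_N|\mathcal F_0)=h_N-H(T_N|\mathcal F_0,G)\le h_N-h_n .$$
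The maximum-entropy bound, applied to $G-\hat G$, shows that $I(G;T_N)$ is at least the right side of Eq. (7). ∎

We will use Lemma 1 with a linear estimator. For $G\in\mathbb R^r$, let $A={\rm E}[GZ_N^{\rm T}]$ and $\hat G=AV_N^{-1}Z_N$. The error covariance is $I-AV_N^{-1}A^{\rm T}$, and

$$\det(I-AV_N^{-1}A^{\rm T})=\frac{\det(V_N-A^{\rm T}A)}{\det V_N}\le\frac{\det{\rm Cov}(Z_N-\sqrt m\,G)}{\det V_N}.\tag{8}$$

The inequality holds because $V_N-A^{\rm T}A$ is the residual covariance in the linear regression of $Z_N$ on $G$.

**Lemma 2.** *Assume (G). For each fixed integer $K\ge2$, as $N\to\infty$,*

$$\Delta_N\le4v\,\big(g_N-g_{\lfloor N/K\rfloor}\big)+\frac{8f}K+o(1).\tag{9}$$

*Proof.* If $v=0$, then $\Delta_N\le\|R_N\|^2/N\to0$. So assume $v>0$, and put $n=\lfloor N/K\rfloor$ and $m=N-n$.

By (G), there is an admissible $(G',G'')\in\mathbb R^r\times\mathbb R$ with
$$\|Z_m-\sqrt m\,G'\|+\|R_m-\sqrt{mv}\,G''\|=o(\sqrt N).$$
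Estimate $G'$ linearly. Since ${\rm Cov}(Z_N-\sqrt m\,G')=V_n+o(N)$, the bound in Eq. (8) tends to $K^{-r}$. Estimate $G''$ by $\hat G''={\rm E}[G''|T_N]$, whose error variance is $1-\|\hat G''\|^2$.

The determinant of a covariance matrix is at most the product of the determinants of its diagonal blocks. Lemma 1 therefore gives
$$e^{-2(h_N-h_n)}\le(K^{-r}+o(1))\,(1-\|\hat G''\|^2).$$
Using $x\le-\log(1-x)$, we obtain $\|\hat G''\|^2\le2(g_N-g_n)+o(1)$. Hence
$$\|{\rm E}[R_m|T_N]\|^2/N\le2v(g_N-g_n)+o(1).$$

Finally, Eq. (2) and $|\beta|^2\le f$ give $\|R_N-R_m\|\le2\sqrt{fN/K}+o(\sqrt N)$. Substituting both bounds into
$$N\Delta_N\le2\|{\rm E}[R_m|T_N]\|^2+2\|R_N-R_m\|^2$$
proves Eq. (9). ∎

### B. General process

A set of integers has *logarithmic density one* if the sum of $1/N$ over its elements $N\le M$ is asymptotic to $\log M$.

**Theorem 1.** *Under (G) and (B),*
$$\lim_{M\to\infty}\frac1{\log M}\sum_{N\le M}\frac1N\,\frac{F_N^{\rm(emp)}-F_N^{\rm(lin)}}N=0,$$
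*and Eq. (5) holds along a set of logarithmic density one.*

*Proof.* We have $\sum_{j=0}^{K-1}(Kn+j)^{-1}=n^{-1}+O(n^{-2})$. Together with Eq. (6), this shows that the entropy increments telescope:
$$\sum_{N=K}^{KM-1}\frac{g_N-g_{\lfloor N/K\rfloor}}N=\sum_{N=M}^{KM-1}\frac{g_N}N+O_K(1)\le C_K .$$
Lemma 2 then gives
$$\limsup_{M\to\infty}\frac1{\log M}\sum_{N\le M}\frac{\Delta_N}N\le\frac{8f}K .$$
Since $K$ is arbitrary, the limit is zero, and Eq. (4) gives the first claim.

Each set $\{N:\Delta_N>1/j\}$ thus has logarithmic density zero. Removing these sets from sufficiently late starting points leaves a set of logarithmic density one on which $\Delta_N\to0$. ∎

### C. All sample sizes

Exceptional sample sizes require $g_N$ to keep oscillating. The next result rules this out under a very weak rate condition.

**Theorem 2.** *Assume (G), (B) and $\sum_Nw_N^2/N<\infty$. Then Eq. (5) holds as $N\to\infty$ through all integers. In particular, $w_N=O((\log N)^{-a})$ with $a>1/2$ suffices.*

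*Proof.* By Lemma 2, it is enough to show that $g_N$ converges. We work with
$$\tilde g_N=h_N-\tfrac12\log\det V_N=g_N+o(1).$$

Let $n$ be large, $n\le m\le5n$ and $N=m+n$. Choose an admissible $G\in\mathbb R^r$ such that $\mathcal E=Z_m-\sqrt m\,G$ has norm at most $C\sqrt m\,w_m$. Put $Z'=Z_N-Z_m$, which has covariance $V_n$.

By stationarity and the definition of $w_n$, we have $\|{\rm E}[Z'|\mathcal F_m]\|\le C\sqrt n\,w_n$. Conditioning on $(\mathcal F_m,G)$ shows that ${\rm Cov}(Z',\mathcal E)=O(nw_mw_n)$. Thus the coupling error enters only at second order:
$${\rm Cov}(Z_N-\sqrt m\,G)={\rm Cov}(Z'+\mathcal E)\preceq\big[1+C(w_m^2+w_n^2)\big]V_n .$$
Equations (7) and (8) now give

$$\tilde g_{m+n}\ge\tilde g_n-C(w_m^2+w_n^2).\tag{10}$$

Start from any large $n_0$. Define $n_{k+1}=n_k+m_k$, where $m_k\in(n_k,2n_k]$ minimizes $w_m^2+w_{n_k+m}^2$. The minimum is at most the average, so
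$$w_{m_k}^2+w_{n_{k+1}}^2\le3\sum_{n_k<j\le3n_k}\frac{w_j^2}j .$$
Each $j$ lies in at most two of these ranges. Iterating Eq. (10), we find for every $k$ that
$$\tilde g_{n_k}\ge\tilde g_{n_0}-\varepsilon(n_0),\qquad \varepsilon(n_0)=C\Big(w_{n_0}^2+\sum_{j>n_0}\frac{w_j^2}j\Big).$$

Every large $N$ lies in some interval $[2n_k,2n_{k+1})$. It is therefore reached from $n_k$ by one more use of Eq. (10), with an error that vanishes as $N\to\infty$. Hence $\liminf\tilde g_N\ge\tilde g_{n_0}-\varepsilon(n_0)$.

Since $\varepsilon(n_0)\to0$, this implies $\liminf\tilde g_N\ge\limsup\tilde g_N$ and $\liminf\tilde g_N>-\infty$. By Eq. (6), the limit is finite. ∎

## IV. Sample mean and finite sequences

The only property of the counts used above is that they are sums of an integer-valued function of the outcomes. Both theorems therefore apply to a sample mean with integer labels $\boldsymbol J$ and $\boldsymbol J^{\rm T}\Sigma\boldsymbol J>0$. The information rate is
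$$\frac{(\boldsymbol J^{\rm T}\partial_\theta\boldsymbol p)^2}{\boldsymbol J^{\rm T}\Sigma\boldsymbol J}.$$
Some restriction on the labels is needed, because with rationally independent labels the sample mean determines the whole ED.

For the ED of words of length $L$, one imposes the assumptions on the process $(X_{i-L+1},\dots,X_i)$. Word counts obey linear relations up to boundary terms, and (B) allows for these.

For several parameters, one applies the theorems to each coordinate. The matrix $F_N^{\rm(emp)}-F_N^{\rm(lin)}$ is positive semidefinite, so it is $o(N)$ whenever its diagonal is.

## V. Examples

### A. Martingale approximations and mixing processes

Assumption (G) holds for an ergodic process if $(T_N-N\boldsymbol p,S_N)$ is within $o(\sqrt N)$, in norm, of a sum of stationary square-integrable $\mathcal F_i$-martingale differences. This follows from the conditional CLT for martingales [13]. For irreducible finite Markov chains the remainder is bounded, so (B) holds too.

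More generally, let
$$\alpha(k)=\sup|P(E\cap E')-P(E)P(E')|,$$
where $E\in\mathcal F_0$ and $E'$ is determined by $(X_i)_{i\ge k}$. The following is proved in Appendix A.

**Proposition 1.**

1. *If $\alpha(k)\to0$, then (G) follows from the ordinary CLT for $(T_N-N\boldsymbol p,S_N)/\sqrt N$ with convergence of second moments.*
2. *If $\alpha(k)=O(k^{-a})$ with $a>1$, then $w_N=O(N^{-\delta})$ for some $\delta>0$.*
3. *If $\alpha(k)=O(k^{-a})$ with $a>2$, then (B) holds.*

Given the ordinary joint CLT and (B), strong mixing at any rate therefore yields Eq. (1) at almost every sample size. Mixing at rate $k^{-a}$ with $a>1$ yields it at all sample sizes.

### B. A histogram that reveals the order of the outcomes

**Theorem 3.** *There is a family of stationary processes on four symbols with the following properties at $\theta=0$.*

1. *The process is ergodic and satisfies (G) and (B), with $\Sigma$ of maximal rank and $w_N=O((\log N)^{-1/2})$.*
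2. *The distribution $\boldsymbol p$ does not depend on $\theta$, so Eq. (1) gives zero. The full record has $F_N^{\rm(all)}\sim N/4$.*
3. *Along a set of $N$ of upper natural density one, $F_N^{\rm(emp)}/F_N^{\rm(all)}\to1$.*

Thus the exponent $1/2$ in Theorem 2 is sharp, and logarithmic density cannot be replaced by natural density in Theorem 1. In particular, a Gaussian ED is not sufficient for Eq. (1).

In the construction, $\theta$ controls the order of two letters, while the number of ones performs a perturbed random walk. A slowly varying hidden variable selects a spacing $s_j\approx2^j$ with probability at most of order $1/(j\log j)$. The walk is then held close to a lattice with that spacing, and its small offset from the lattice records the score.

Each spacing distorts the CLT on only $O(\log j)$ dyadic time scales, so the distortion at any one scale is small. However, $\sum_j1/(j\log j)$ diverges, so some spacing can be active almost all the time. Appendix B gives the proof.

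## VI. Conclusions

Under (G) and (B), the Gaussian formula of Ref. [1] is the true information rate of the histogram at almost every sample size. It holds at every sample size when $\sum_Nw_N^2/N$ converges, and it can fail completely just beyond that threshold.

Our results concern finite alphabets in discrete time and give no rate for the $o(N)$ error. Assumption (G) is stronger than the hypothesis of Ref. [1], since it involves the score and conditions on the past. We do not know whether Theorem 1 survives without this conditioning, or whether a strongly mixing process can have exceptional sample sizes.

## Appendix A: Proof of Proposition 1

*Part 1.* Compute the normalized counts and score from $X_{k+1},\dots,X_N$ only. For fixed $k$, this changes the pair by $o(1)$ in norm, because the scores differ in squared norm by $F_N^{\rm(all)}-F_{N-k}^{\rm(all)}=o(N)$.

For a Lipschitz function of the new pair that is bounded by one, the conditional expectation given $\mathcal F_0$ differs from the expectation by at most $4\alpha(k)$ in mean. Letting $N\to\infty$ and then $k\to\infty$ proves weak convergence of the conditional law in probability. Second moments converge by hypothesis.

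*Part 2.* The argument applies to sums of any bounded stationary vectors. We may assume $1<a<3/2$, and we fix $2<\gamma<2a$.

Covariances at lag $k$ are $O(k^{-a})$. Hence any sum of $n$ terms has variance $O(n)$, and $\Sigma_n=\Sigma+O(n^{1-a})$. For bounded variables with $\sum_kk^{\gamma/2-1}\alpha(k)<\infty$, Yokoyama's inequality [14] gives ${\rm E}|T_n-n\boldsymbol p|^\gamma\le Cn^{\gamma/2}$.

Take $K=\lfloor N^{1/4}\rfloor$ blocks of equal length, each preceded by a gap of length $\lfloor\sqrt N\rfloor$, so that $O(N^{3/4})$ terms are left out. Let $\chi(t)$ be the characteristic function of $(T_N-N\boldsymbol p)/\sqrt N$ given $\mathcal F_0$. We make three approximations to it.

- Dropping the omitted terms costs $C|t|N^{-1/8}$ in mean.
- Making the blocks independent of each other and of the past costs $CK\alpha(\lfloor\sqrt N\rfloor)=O(N^{-1/4})$.
- By Taylor expansion and the moment bound, the characteristic function of each block differs from $e^{-t^{\rm T}\Sigma t/2K}$ by at most $C(1+|t|)^4N^{-\delta'}/K$, for some $0<\delta'\le1/8$.

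Therefore ${\rm E}|\chi(t)-e^{-t^{\rm T}\Sigma t/2}|\le C(1+|t|)^4N^{-\delta'}$.

Convolve both laws with $\mathcal N(0,\tau^2I)$, where $\tau\le1$. By Fourier inversion, the resulting densities $\rho,\rho'$ satisfy ${\rm E}|\rho(x)-\rho'(x)|\le C\tau^{-d-4}N^{-\delta'}$. Their squared Wasserstein distance is at most $2\int|x|^2|\rho-\rho'|\,dx$ [15]. Splitting this integral at $|x|=1/\tau$ gives
$$w_N^2\le C\big(\tau^2+\tau^{\gamma-2}+\tau^{-2d-6}N^{-\delta'}\big).$$
Taking $\tau$ to be a small negative power of $N$ proves the claim.

*Part 3.* If $\Sigma\boldsymbol J=0$ and $c_k={\rm Cov}(J_{X_0},J_{X_k})$, then
$${\rm Var}(\boldsymbol J^{\rm T}T_N)=-2\sum_{k\ge1}\min(k,N)\,c_k .$$
This is bounded when $a>2$. ∎

## Appendix B: Proof of Theorem 3

### 1. Construction

The alphabet is $\{\mathsf a,\mathsf b,0,1\}$. Take three independent iid sequences, indexed by $t\in\mathbb Z$:

- $A_t=\pm1$, with mean $\theta$;
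- $\zeta_t$, uniform on $\{\pm1/4\}$;
- $\eta_t$, uniform on $\{\mathsf a,\mathsf b,0\}$.

Let $W_t$ and $Y_t$ be the two-sided partial sums of $A_t$ and $\zeta_t$, with $W_0=Y_0=0$. All variables denoted by $U$ below are uniform on $[0,1]$ and independent of everything else.

The process is a concatenation of blocks of length four. Block $t$ is $(\mathsf a,\mathsf b,B_t,\eta_t)$ if $A_t=1$, and $(\mathsf b,\mathsf a,B_t,\eta_t)$ otherwise. Time zero occupies a uniformly random position in block zero. The bits are
$$B_t=\lfloor\Xi_t+U^*\rfloor-\lfloor\Xi_{t-1}+U^*\rfloor,\qquad \Xi_t=\kappa t+Y_t+\sum_{k\ge1}\big(u_t^{(k)}-u_0^{(k)}\big),$$
where $\kappa\in[3/8,5/8]$ is fixed in Step 2.

The bounded stationary sequences $u^{(k)}$ are defined inductively, together with increasing integers $n_k$, starting from $n_0=1$. At stage $k$ we drop the superscript and put
$$\epsilon=2^{-k-2},\qquad \lambda=\frac{\epsilon}{2n_{k-1}},\qquad b=10+2\sum_{k'<k}\sup|u^{(k')}| .$$

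Let $\phi$ be the continuous 1-periodic function that equals $x$ for $|x|\le(1-\epsilon)/2$ and is linear on the remaining intervals. It is bounded by $1/2$ and has Lipschitz constant at most $1/\epsilon$. We make the following choices in order.

1. Choose $j_0\ge\epsilon^{-3}$ such that $2^j/j^3\ge b$ and $j^62^{-j}\le\lambda/2$ for all $j\ge j_0$.
2. Choose finitely many indices $j\ge j_0$ and weights $0<\pi_j\le\epsilon^4/(j\log j)$ that sum to one.
3. Choose Lipschitz 1-periodic functions $\psi_j$ with values in $[0,1]$, supported on disjoint arcs of length $\pi_j$, and equal to one on a subarc of length $(1-\epsilon)\pi_j$.
4. Choose $s_j\in[2^j,2^{j+1}]$ and set $\ell_j=\lceil s_j^2/j^6\rceil$.
5. Choose $n_k$ large, as required below. Then choose $c\in[\epsilon/\sqrt{n_k},\,2\epsilon/\sqrt{n_k}]$ and $\omega\in(0,n_k^{-2}]$.

We arrange that $1$ and the numbers $1/s_j$, $c$, $\omega$ from all stages are rationally independent. Now define
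$$y_{j,t}=-\frac{s_j}{\ell_j}\sum_{i=0}^{\ell_j-1}\phi\Big(\frac{Y_{t-i}}{s_j}+U_j\Big),\qquad z_{j,t}=\frac{s_j}{j^2}\,\phi(cW_t+U),$$
$$u_t=\sum_j\psi_j(\omega t+U')\,(y_{j,t}+z_{j,t}).$$

Below, $C$ is an absolute constant, while $C_k$ may depend on choices 1–4 but not on $n_k$. Since $|y_{j,t}-y_{j,t-1}|\le s_j/\ell_j$, we have
$$|u_t-u_{t-1}|\le\lambda/2+C_k(c+\omega)\le\lambda$$
for large $n_k$. The values of $\lambda$ sum to at most $1/8$. So the increments of $\Xi_t$ lie in $[0,1]$, and $B_t\in\{0,1\}$.

### 2. Stationarity and ergodicity

Consider the phases $Y_t/s_j+U_j$, $cW_t+U$, $\omega t+U'$ and $\Xi_t+U^*$, modulo one. At each time $t$ they are jointly uniform and independent of the three input sequences. The process is therefore stationary for every $\theta$. Also ${\rm E}_\theta B_t=\kappa$, so $\boldsymbol p$ does not depend on $\theta$.

For ergodicity we use two standard criteria [16]. First, a stationary random walk on a compact abelian group is ergodic jointly with its iid inputs, unless a nontrivial character equals one on almost every step. Rational independence excludes this for the phases other than $\Xi_t+U^*$.

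Second, adjoining the last phase preserves ergodicity unless $e^{2\pi ia(\Xi_1-\Xi_0)}$ is a multiplicative coboundary for some integer $a\ne0$. If this happens for both $\kappa$ and $\kappa'$, with the same $a$, then $e^{2\pi ia(\kappa-\kappa')}$ is an eigenvalue of the base system. There are only countably many eigenvalues, so we can choose $\kappa$ to make the block process ergodic at $\theta=0$. The symbol process is then ergodic too.

### 3. Gaussian approximation

The sequence $s_j\phi(Y_t/s_j+U_j)$ has increments of norm at most $\sqrt n/\epsilon$ at lag $n$. The difference $y_{j,n}-y_{j,0}$ is an average of such increments at lag $n$. It is also $1/\ell_j$ times a sum of $n$ increments at lag $\ell_j$, and it is bounded by $s_j$. Hence
$$\|y_{j,n}-y_{j,0}\|^2\le\epsilon^{-2}n\,\min\big(1,\;n/\ell_j,\;s_j^2/n\big).$$

Write $n=4^L$. For $n\ge2$,
$$\sum_{j\ge2}\frac{\min(1,\;j^64^{L-j},\;4^{j+1-L})}{j\log j}\le\frac CL .$$
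Indeed, for large $L$ the terms with $j\le L$ sum to $O(1/L)$. The next $10\log_4L$ terms are each at most $1/(L\log L)$, and the remaining terms sum to $O(L^{-5})$. Since the $\psi_j$ have disjoint supports, it follows that
$$\Big\|\sum_j\psi_j(U')(y_{j,n}-y_{j,0})\Big\|^2\le\frac{C\epsilon^2n}{\log n}.$$

The rest of $u_n-u_0$ comes from changes in $z_j$ and $\psi_j$. For large $n_k$ we have $\omega\le c^2$, so its squared norm is at most
$$C_k\min(c^2n,1)\le C_kc\sqrt n\le\frac{\epsilon^2n}{\log n}$$
for all $n\ge2$. Summing the norms over the stages gives

$$\|\Xi_n-\kappa n-Y_n\|\le C\sqrt{n/\log n}.\tag{B1}$$

From now on let $n=\lfloor N/4\rfloor-1$. The record $X_1,\dots,X_N$ contains blocks $1,\dots,n$ and at most seven other symbols. Any four consecutive symbols determine their positions within the blocks, so the record reveals $A_1,\dots,A_n$.

Conversely, the record is a function of $A_0,\dots,A_{n+2}$ and of independent variables whose law does not involve $\theta$. At $\theta=0$, therefore,

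$$S_N={\rm E}\Big[\sum_{t=0}^{n+2}A_t\,\Big|\,X_1,\dots,X_N\Big]=W_n+O(1).\tag{B2}$$

Let $e_x$ be the unit vector of symbol $x$. By Eq. (B1), $T_N-N\boldsymbol p$ differs by $O(\sqrt{N/\log N})$ in norm from
$$\sum_{t=1}^n\big[\zeta_t(e_1-e_0)+e_{\eta_t}-{\rm E}\,e_{\eta_t}\big].$$
These summands and the $A_t$, for $t\ge1$, are bounded, iid and independent of $\mathcal F_0$. Appendix A gives their sums a Gaussian coupling with a polynomial rate.

This proves (G) with $f=1/4$, and $w_N=O((\log N)^{-1/2})$. The displayed summands span three dimensions, so $\Sigma$ has rank three and (B) holds.

### 4. Reading the score from the counts

Fix a stage $k$ and let $\epsilon n_k\le n\le n_k$. Let $x$ be the number of ones in the record minus $\kappa n$. This is a function of the ED.

The stages after $k$ change $\Xi_n$ by at most one in total. The earlier stages, rounding and boundary symbols are covered by the definition of $b$. Thus
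$$|x-(Y_n+u_n-u_0)|\le b\le s_j/j^3\quad\text{for all }j .$$

Let $E_j$ be the event $\psi_j(U')=\psi_j(\omega n+U')=1$. These events are disjoint and depend only on $U'$. Their total probability is at least $1-2\epsilon$ for large $n_k$. On $E_j$, the number $x$ is within $b$ of
$$x_j=Y_n+y_{j,n}-y_{j,0}+z_{j,n}-z_{j,0},$$
which is independent of $U'$. We now condition on $E_j$.

*The offset records the score.* The phases are uniform, $Y_t/s_j$ moves by $O(j^{-3})$ in norm over $\ell_j$ steps, and ${\rm E}|cW_n|\le2\epsilon$. So, with probability at least $1-C\epsilon$, the following all hold:

- the arguments of $\phi$ in $y_{j,0}$ lie in a single interval of slope one;
- the same is true for $y_{j,n}$;
- the same is true for the pair $U$ and $cW_n+U$.

On this event, for $t=0,n$,
$$Y_t+y_{j,t}\equiv Y_t-\bar Y_t-s_jU_j\pmod{s_j},$$
where $\bar Y_t$ is the average of the last $\ell_j$ values of $Y$. Also $z_{j,n}-z_{j,0}=s_jcW_n/j^2$ and $|cW_n|\le1$.

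Since $\|Y_t-\bar Y_t\|\le\sqrt{\ell_j}\le2s_j/j^3$ and $j\ge\epsilon^{-3}$, Markov's inequality gives, with probability at least $1-C\epsilon$,

$$x\equiv\frac{s_j}{j^2}\,(cW_n+\xi)\pmod{s_j},\qquad|\xi|\le\epsilon^2 .\tag{B3}$$

In particular, ${\rm dist}(x,s_j\mathbb Z)\le2s_j/j^2$.

*The spacing can be identified.* Let $i\ne j$ be another index of this stage. If ${\rm dist}(x,s_i\mathbb Z)\le2s_i/i^2$, then ${\rm dist}(x_j,s_i\mathbb Z)\le3s_i/i^2$.

Condition on all underlying variables except $\zeta_1,\dots,\zeta_{n-\ell_j}$, and call their sum $Y'$. Then
$$x_j=Y'+\Phi(Y'/s_j),$$
where $\Phi$ is 1-periodic with Lipschitz constant at most $s_j/\epsilon$.

As $n\to\infty$, the pair $(Y'/s_i,Y'/s_j)$ becomes uniform on the two-torus. Indeed, its nontrivial Fourier coefficients are $\cos(\pi\tau/2)^{n-\ell_j}$ with $\tau$ irrational. Under the uniform law, $x_j/s_i$ is uniform modulo one, so the event in question has probability $6/i^2$.

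Weak convergence is uniform over test functions with a common bound and Lipschitz constant. For large $n_k$, the probability is therefore at most $7/i^2$, uniformly in $\Phi$ and in $n\ge\epsilon n_k$. The sum over $i\ge j_0$ is at most $C\epsilon$.

*The estimator.* Look for the unique index $j$ of stage $k$ with ${\rm dist}(x,s_j\mathbb Z)\le2s_j/j^2$. Subtract from $x$ the nearest multiple of $s_j$, and multiply the result by $j^2/(cs_j)$. Call this number $\hat W$, and set $\hat W=0$ if there is no unique index.

By Eq. (B3), with probability at least $1-C\epsilon$,
$$|\hat W-W_n|\le\epsilon^2/c\le\sqrt{\epsilon n}.$$

Now let $N\to\infty$ through the values for which $2^{-k-2}n_k\le n\le n_k$ for some $k$. This set has upper natural density one. By Eq. (B2), $(\hat W-S_N)/\sqrt N\to0$ in probability along it.

The sequence $S_N^2/N$ is uniformly integrable, by (G). Truncating $\hat W$ at a large multiple of $\sqrt N$ therefore gives a function of $T_N$ that approximates $S_N$ in norm to within an arbitrarily small multiple of $\sqrt N$. Consequently,
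$$F_N^{\rm(all)}-F_N^{\rm(emp)}=\big\|S_N-{\rm E}[S_N|T_N]\big\|^2=o(N)$$
along this set. Since $F_N^{\rm(all)}\sim N/4$, the theorem follows. ∎
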